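# Short proofs of the finite-time IPA bounds for measure-dependent Markov systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Light and Tong recently proved finite-time bounds for infinitesimal perturbation analysis (IPA) of stationary expectations. We give short, self-contained proofs of their general contraction theorem for the sensitivity process and of their IPA theorem for the G/G/c queue. The first follows from one inequality used twice, and holds for a larger range of exponents. The second follows from comparing consecutive backward iterates, and needs no renewal theory or ergodic theorem. As a by-product, we remove the logarithm from their perturbation bound for the stationary workload.

## 1. Previous results and what is new

Dong, Light and Tong [1] compute equilibria by solving $a=G(a)$, where $G(a)$ is a statistic of the stationary law of a Markov chain with parameter $a$. Their main contribution is a finite-time analysis of the IPA, or pathwise-derivative, estimator of $\nabla G$. It has two principal theorems, which they prove separately.

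* **The general theorem** [1, Theorem 1] says that the sensitivity process contracts in a fractional moment. The proof expands both coupled solutions and telescopes the differences of their matrix products. It then estimates a single sum and a double sum, the latter by nested Cauchy–Schwarz inequalities on four factors.
* **The queueing theorem** [1, Theorem 5] says that, for the G/G/c queue, $G$ is $C^1$ and IPA with $N$ runs of length $n$ has mean-squared error $O(N^{-1}+\beta^{2n})$. The proof uses exponential moments of return times, weighted moments over a regeneration cycle, the occupation formula and a renewal decomposition. It also invokes geometric ergodic theorems twice, with constants uniform in $a$.

I know of no other proofs of these statements. Earlier work establishes steady-state IPA for regenerative recursions (Glasserman [2]) and for contracting systems (Flynn [3]).

This paper proves the following.

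* **Theorem A** contains [1, Theorem 1]. The difference of the two sensitivities solves the same kind of recursion as each sensitivity, so one estimate handles both. No difference of matrix products appears. The exponent range grows from $p\le\min(q_0,1)/4$ to $p\le q_0/(1+3q_0)$, which is strictly larger unless $q_0=1$.
* **Theorem B** contains [1, Theorem 5]. Starting the queue one customer earlier changes nothing unless that customer's busy period is still running. This gives the invariant law, the variance bound and the bias bound together. A short argument about linear forms replaces the case analysis of ties.
* **Theorem C** contains [1, Theorem 4] and improves its log-Lipschitz bound to a Lipschitz bound.

No result of [1] is assumed. The tools are the Markov property, Hölder's inequality, Borel–Cantelli and the basic convergence theorems of analysis.

**Credit for ideas.** Subtracting two linear recursions is a standard device. Backward iteration is due to Loynes [4]; see also Propp and Wilson [5]. Glynn and Rhee [6] telescope consecutive iterates, and Kahalé [7] takes a bound of the form (7) below as a hypothesis. Glasserman [2] showed that derivatives regenerate together with the process. Lund and Tweedie [8] couple ordered chains at the minimal state. Adding a constant to a Lyapunov function is in the spirit of Hairer and Mattingly [9]. The drift computation (3) and the use of uniform convergence of derivatives are as in [1].

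**Notation.** We write $|\cdot|$ for the Euclidean or Frobenius norm. Using operator norms changes only constants. For any $r>0$, put $\|X\|_r=(\mathbb E|X|^r)^{1/r}$. Hölder's inequality gives $\|XY\|_r\le\|X\|_u\|Y\|_v$ whenever $1/r\ge1/u+1/v$, including for exponents below 1. The constant $C$ may change from line to line. It never depends on time, the initial state or the sample size, nor, in Sections 3 and 4, on the parameter $a$.

## 2. The general theorem

Let $(Y_t)$ be a Markov chain on a space with distance $d_{\mathcal Y}$. Let $(Y_t,\tilde Y_t)$ be a Markovian coupling started at $(y,\tilde y)$. Thus each coordinate is a copy of the chain with respect to the joint filtration $(\mathcal F_t)$.

Given matrix-valued functions $\Gamma$ and $\xi$, the sensitivity process is
$$Z_0=0,\qquad Z_{t+1}=\Gamma(Y_t)Z_t+\xi(Y_t).$$
Define $\tilde Z$ in the same way from $\tilde Y$. Put $\Gamma_{m:n}=\Gamma(Y_{n-1})\cdots\Gamma(Y_m)$, with $\Gamma_{n:n}=I$.

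The hypotheses are those of [1, Assumption 2]. There are $\gamma>1$, $q_0>0$ and a function $V\ge1$ such that, for all $y,\tilde y$ and $n\ge0$:

* **(A1)** $\|d_{\mathcal Y}(Y_n,\tilde Y_n)\|_1\le C\gamma^{-n}d_{\mathcal Y}(y,\tilde y)$.
* **(A2)** $\Gamma$ and $\xi$ are Lipschitz for $d_{\mathcal Y}$.
* **(A3)** $\|\xi(Y_n)\|_{q_0}\le CV(y)$.
* **(A4)** $\|\Gamma_{0:n}\|_{q_0}\le C\gamma^{-n}V(y)$ and $\|V(Y_n)\|_1\le CV(y)$.

**Theorem A.** *Assume (A1)–(A4). For every $0<p\le q_0/(1+3q_0)$ there is $C_p<\infty$ such that, for all $n\ge1$ and all $y,\tilde y$,*
$$\mathbb E|Z_n-\tilde Z_n|^p\le C_p\,n\,\gamma^{-pn}\,d_{\mathcal Y}(y,\tilde y)^p\,V(\tilde y)^p\,V(y)^{2p}.$$

This includes the range $p\le\min(q_0,1)/4$ of [1], because $3+1/q_0\le4\max(1,1/q_0)$.

*Proof.* Suppose $u_0=0$ and $u_{t+1}=\Gamma(Y_t)u_t+b_t$, where $b_t$ is $\mathcal F_t$-measurable. Then $u_n=\sum_{k<n}\Gamma_{k+1:n}b_k$. Let $0<r\le\min(1,q_0)$. Use subadditivity of $x\mapsto x^r$, condition the $k$th term on $\mathcal F_{k+1}$, and apply (A4). This gives
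$$\mathbb E|u_n|^r\le C\sum_{k<n}\gamma^{-r(n-k)}\,\|V(Y_{k+1})\,b_k\|_r^r. \tag{1}$$
The same holds with $\tilde Y$ in place of $Y$.

First take $u=Z$ and $r=s$, where $1/s=1+1/q_0$. By Hölder, (A3) and (A4), we have $\|V(Y_{k+1})\xi(Y_k)\|_s\le CV(y)^2$. Summing the geometric series in (1) gives
$$\big\|1+|Z_n|\big\|_s\le CV(y)^2\qquad\text{for all }n. \tag{2}$$

Next take $u=Z-\tilde Z$. It satisfies $u_{t+1}=\Gamma(\tilde Y_t)u_t+b_t$ with
$$b_t=\big(\Gamma(Y_t)-\Gamma(\tilde Y_t)\big)Z_t+\xi(Y_t)-\xi(\tilde Y_t).$$
By (A2), $|b_t|\le C\,d_{\mathcal Y}(Y_t,\tilde Y_t)(1+|Z_t|)$. Since $1/p\ge1+1+1/s$, Hölder's inequality with (A4), (A1) and (2) gives
$$\|V(\tilde Y_{k+1})\,b_k\|_p\le C\,V(\tilde y)\cdot\gamma^{-k}d_{\mathcal Y}(y,\tilde y)\cdot V(y)^2.$$
Insert this in (1) for $\tilde Y$, with $r=p$. Each of the $n$ terms is at most $C\gamma^{-pn}d_{\mathcal Y}(y,\tilde y)^pV(\tilde y)^pV(y)^{2p}$. ∎

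**From contraction to mean-squared error.** Theorem 2 of [1] takes a bound of this type as a hypothesis and converts it into an error bound. That step is already short. We include it for completeness, essentially as in [1].

Let $g_t$ be the IPA summand, a function of $(Y_t,Z_t)$. Let $\tilde g_t$ be the summand of a coupled stationary copy, with $\mathbb E\tilde g_t=\nabla G(a)$. The assumptions are:

* $|g_t|^2\le C(1+\Phi_t)$, where $\Phi_t=\Phi(Y_t,Z_t)\ge1$ satisfies $\mathbb E\Phi_0<\infty$ and $\mathbb E[\Phi_{t+1}\mid Y_t,Z_t]\le\rho\Phi_t+b$ with $0<\rho<1$.
* $\mathbb E|g_t-\tilde g_t|^s\le Ct\kappa^{-t}$ for $t\ge1$, with $s\in(0,1]$ and $\kappa>1$.

The first gives $\sup_t\|g_t\|_2\le C$. By the second, $g_t$ converges in law to $\tilde g_0$, so Fatou's lemma gives $\|\tilde g_t\|_2\le C$. By Cauchy–Schwarz,
$$|\mathbb Eg_t-\nabla G(a)|^2\le\mathbb E|g_t-\tilde g_t|^s\;\mathbb E|g_t-\tilde g_t|^{2-s}\le Ct\kappa^{-t}.$$
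Hence the average of $N$ independent copies of $g_t$ has mean-squared error at most $C(N^{-1}+t\kappa^{-t})$.

## 3. The queueing theorem

### 3.1 Statement

Let $\mathcal S=\{w\in\mathbb R^c:0\le w_1\le\dots\le w_c\}$. The workload chain, with kernel $P_a$, is
$$W_n=F(W_{n-1},S_n,T_n),\qquad F(w,s,t)=\operatorname{sort}\big((w+se_1-t\mathbf 1)^+\big).$$
The service times $S_n\sim S$ and the interarrival times $T_n\sim T(a)$ are nonnegative and all independent. The parameter $a$ ranges over a set $A\subseteq\mathbb R^d$.

Sorting and taking positive parts preserve the coordinatewise order, and both are nonexpansive in $\ell^1$ and $\ell^\infty$. In particular, $F$ is nondecreasing in $w$ and nonincreasing in $t$.

The stability hypotheses are:

* **(Q1)** $\mathbb Ee^{\bar\theta S}<\infty$ for some $\bar\theta>0$.
* **(Q2)** Every $T(a)$ stochastically dominates a fixed variable $T_*\ge0$, which has unbounded support and satisfies $\mathbb ES<c\,\mathbb ET_*<\infty$.

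For IPA, let $A$ be open and $T_n=\tau(a,U_n)$, where the $U_n\sim U$ are i.i.d. and independent of the service times. Assume also:

* **(Q3)** The laws of $S$ and of each $\tau(a,U)$ have no atoms.
* **(Q4)** Almost surely $\tau(\cdot,U)$ is $C^1$ on $A$ and $\sup_a|\nabla_a\tau(a,U)|\le B(U)$, where $\|B(U)\|_q<\infty$ for some $q>2$.
* **(Q5)** The $\mathbb R^d$-valued function $h$ is $C^1$ near $\mathcal S$, and $|\nabla h|\le L$ on $\mathcal S$.

The hypotheses of [1, Theorem 5] imply (Q1)–(Q5), with $A$ the open set called $K^+$ there.

For $x\in\mathbb R^c$, take the permutation matrix that sorts $x$, breaking ties by index, and replace column $i$ by zero whenever $x_i\le0$. Call the result $R(x)$. The workload and its $c\times d$ sensitivity matrix evolve by
$$X_n=W_{n-1}+S_ne_1-T_n\mathbf 1,\qquad W_n=R(X_n)X_n,\qquad J_n=R(X_n)\big(J_{n-1}-\mathbf 1\nabla_a\tau(a,U_n)^\top\big).$$
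Unless stated otherwise, $(W_0,J_0)=(0,0)$. The IPA estimator $\hat g_{N,n}(a)$ is the average of $N$ independent copies of $\nabla h(W_n)J_n$.

**Theorem B.** *Assume (Q1)–(Q5). For each $a\in A$, we have $J_n=\nabla_aW_n$ almost surely. The chain $(W_n,J_n)$ has an invariant law $\Pi_a$, whose workload marginal is the unique invariant law $\pi_a$ of $P_a$. The function $G(a)=\int h\,d\pi_a$ is $C^1$ on $A$, with*
$$\nabla G(a)=\mathbb E_{\Pi_a}[\nabla h(W)J].$$
*There are $C<\infty$ and $\beta\in(0,1)$, independent of $a$, $N$, $n$ and $h$, such that*
$$\mathbb E|\hat g_{N,n}(a)-\nabla G(a)|^2\le CL^2\big(N^{-1}+\beta^{2n}\big).$$
*In particular, the error is $O(1/N)$, uniformly on $A$, once $n\ge\log N/(2\log(1/\beta))$.*

### 3.2 Busy periods are short

Let $\sigma=\min\{n\ge1:W_n=0\}$. A subscript on $\mathbb E$ or $\mathbb P$ indicates the initial workload.

**Lemma.** *Assume (Q1) and (Q2). There are $\theta>0$, $\lambda\in(0,1)$ and $C<\infty$, independent of $a$, such that $V(w)=\frac1c\sum_ie^{\theta w_i}$ satisfies*
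$$\mathbb P_w(\sigma>n)\le\mathbb E_w[V(W_n);\,\sigma>n]\le C\lambda^nV(w)\qquad(w\in\mathcal S,\ n\ge0).$$

*Proof.* The first inequality holds because $V\ge1$. Since $e^{\theta x^+}\le1+e^{\theta x}$ and $e^{\theta w_1}\le V(w)$,
$$\mathbb E_wV(W_1)\le1+\eta V(w),\qquad\text{where }\ \eta=\mathbb Ee^{-\theta T_*}\Big(1+\frac{\mathbb Ee^{\theta S}-1}{c}\Big). \tag{3}$$
At $\theta=0$, the quantity $\eta$ equals 1 and has right derivative $\mathbb ES/c-\mathbb ET_*<0$. Fix $\theta\in(0,\bar\theta)$ with $\eta<1$.

On the set $D=\{V\le2/(1-\eta)\}$, all coordinates are at most some $m$. Taking $T_*$ independent of $S$, we get
$$\mathbb P_w(W_1=0)\ge\varepsilon:=\mathbb P(T_*\ge S+m)>0\qquad(w\in D).$$
Put $\hat V=V+1/\varepsilon$. Then
$$\hat V(w)-\mathbb E_w[\hat V(W_1);\,W_1\ne0]\ \ge\ (1-\eta)V(w)-1+\frac{\mathbb P_w(W_1=0)}{\varepsilon}\ \ge\ \frac{1-\eta}{2}V(w).$$
In the last step, the $-1$ is absorbed by the probability term on $D$, and by half of the first term off $D$.

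Since $V\le\hat V\le(1+1/\varepsilon)V$, it follows that $\mathbb E_w[\hat V(W_1);W_1\ne0]\le\lambda\hat V(w)$ for a fixed $\lambda<1$. Iterating with the Markov property proves the lemma. ∎

### 3.3 Proof of Theorem B

Write $(W_n,J_n)=\Psi_n(W_{n-1},J_{n-1})$, where the random maps $\Psi_n$ are i.i.d. Since $R(x)x=0$ forces $R(x)=0$, an output of $\Psi_n$ with zero workload equals $(0,0)$. Also, the recursion started at $(0,0)$ obeys the crude bounds
$$|W_n|\le\sum_{k\le n}S_k,\qquad |J_n|\le\sqrt c\sum_{k\le n}B(U_k). \tag{4}$$

**Step 1: start one customer earlier.** Let
$$\zeta_n=\Psi_1\circ\dots\circ\Psi_n(0,0),\qquad\zeta_0=(0,0).$$
Then $\zeta_n$ has the law of $(W_n,J_n)$.

We obtain $\zeta_n$ and $\zeta_{n-1}$ by applying the same maps $\Psi_{n-1},\dots,\Psi_1$ to the starting points $\Psi_n(0,0)$ and $(0,0)$. By monotonicity, the workload on the first path dominates that on the second. If any of the $n$ states on the first path has zero workload, then both paths are at $(0,0)$, and they agree from then on. By the Lemma,
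$$\mathbb P(\zeta_n\ne\zeta_{n-1})\le\mathbb P_0(\sigma>n)\le C\lambda^n. \tag{5}$$

By Borel–Cantelli, $\zeta_n$ is almost surely eventually constant. Call its final value $\zeta_\infty$. Then $\zeta_\infty=\Psi_1(\zeta'_\infty)$, where $\zeta_\infty'$ is built in the same way from $\Psi_2,\Psi_3,\dots$. So the law $\Pi_a$ of $\zeta_\infty$ is invariant, and its workload marginal $\pi_a$ is invariant for $P_a$.

With common inputs, a workload chain started anywhere meets the chain started at $0$ by its own emptying time $\sigma$, which is almost surely finite. Its law therefore converges to $\pi_a$, so $\pi_a$ is the only invariant law of $P_a$.

**Step 2: sum the increments.** Let $f(w,j)$ be either $\nabla h(w)j$ or $h(w)-h(0)$. By (4) and (Q5), $\|f(\zeta_n)\|_q\le CLn$. Fix $\beta\in(\lambda^{1/2-1/q},1)$. Hölder's inequality and (5) give
$$\|f(\zeta_n)-f(\zeta_{n-1})\|_2\le CLn\,\mathbb P(\zeta_n\ne\zeta_{n-1})^{1/2-1/q}\le CL\beta^n. \tag{6}$$
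Summing, we obtain, uniformly in $a$,
$$\|f(\zeta_m)-f(\zeta_n)\|_2\le CL\beta^n\qquad(0\le n<m\le\infty). \tag{7}$$

**Step 3: differentiate at a finite horizon.** Fix $a$ and $n$. Consider the finitely many linear forms in $S_1,T_1,\dots,S_n,T_n$ with coefficients in $\{-1,0,1\}$, including the zero form. These variables are independent and have no atoms. By Fubini's theorem, distinct forms almost surely take distinct values at $a$. By continuity, the order of their values is constant on a random neighbourhood of $a$.

For $k\le n$, each coordinate of $X_k$ is one of these forms, and $R(X_1),\dots,R(X_{k-1})$ determine which one. The order of the forms then determines $R(X_k)$. By induction, all these matrices are constant on that neighbourhood. Hence $W_n$ is $C^1$ there, and differentiating its recursion gives $\nabla_aW_n=J_n$.

By $\ell^\infty$-nonexpansiveness, $a\mapsto h(W_n)$ is Lipschitz on every ball in $A$, with the integrable constant $L\sqrt c\sum_{k\le n}B(U_k)$. Apply dominated convergence first to the difference quotients and then to the derivatives. It shows that $G_n(a):=\mathbb Eh(W_n)$ is $C^1$, with
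$$\nabla G_n(a)=\mathbb E[\nabla h(W_n)J_n].$$

**Step 4: conclude.** By (7) with $m=\infty$, for all $a\in A$,
$$|G_n(a)-G(a)|\le CL\beta^n,\qquad\big|\nabla G_n(a)-\mathbb E_{\Pi_a}[\nabla h(W)J]\big|\le CL\beta^n.$$
The $C^1$ functions $G_n$ and their derivatives thus converge uniformly. So $G$ is $C^1$ with the stated derivative, and the bias of $\hat g_{N,n}$ is at most $CL\beta^n$.

Since $f(\zeta_0)=0$, the case $n=0$ of (7) gives $\sup_m\|\nabla h(W_m)J_m\|_2\le CL$. So the variance of $\hat g_{N,n}$ is at most $CL^2/N$. Adding the variance and the squared bias finishes the proof. ∎

## 4. A by-product: removing the logarithm

Let $d_W$ be the Wasserstein-1 distance for the $\ell^1$ norm $|\cdot|_1$. Theorem 4 of [1] assumes (Q1), (Q2) and $d_W(T(a),T(b))\le L_T|a-b|$. Using a general drift-and-contraction theorem, it proves uniform geometric ergodicity and
$$d_W(\pi_a,\pi_b)\le C|a-b|\Big(1+\log_+\frac{C}{|a-b|}\Big).$$
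The Lemma gives a stronger bound directly. Quantitative continuity estimates for queues go back at least to Zolotarev [10]. The telescoping below is standard in Markov chain perturbation theory; see [11].

**Theorem C.** *Assume (Q1) and (Q2), and take $V$ and $\lambda$ from the Lemma. Each $P_a$ has a unique invariant law $\pi_a$, and $\sup_a\pi_aV<\infty$. For every law $\nu$ with $\nu V<\infty$ and all $a,b\in A$,*
$$d_W(\nu P_a^n,\pi_a)\le C\lambda^n\,\nu V,\qquad d_W(\pi_a,\pi_b)\le C\,d_W\big(T(a),T(b)\big).$$

*Proof.* Step 1 above, applied to the workload alone, uses only (Q1) and (Q2). It gives existence and uniqueness. Iterating (3) from $0$ and applying Fatou's lemma gives $\pi_aV\le1/(1-\eta)$.

With common inputs, the chain started from $\nu$ dominates the chain started from $0$, and equals it from time $\sigma$ on. Since $|w|_1\le cV(w)/\theta$, the Lemma gives
$$d_W(\nu P_a^n,\delta_0P_a^n)\le\mathbb E_\nu\big[|W_n|_1;\,\sigma>n\big]\le C\lambda^n\,\nu V.$$
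Applying this to both $\nu$ and $\pi_a$ proves the first bound.

For the second, take $W\sim\pi_b$, a service time $S$, and a coupling $(T,T')$ of $T(a)$ and $T(b)$, these three being independent. Put
$$x=F(W,S,T),\qquad y=F(W,S,T'),\qquad z=F(W,S,0).$$
Then $x\sim\pi_bP_a$ and $y\sim\pi_b$. Moreover,
$$x,y\le z,\qquad|x-y|_1\le c|T-T'|,\qquad V(z)\le e^{\theta S}V(W).$$
Run $P_a$ from $x$, $y$ and $z$ with common fresh inputs. The $\ell^1$ distance between the first two paths never increases, and it vanishes once the third path empties. By the Lemma and independence,
$$d_W(\pi_bP_a^{n+1},\pi_bP_a^n)\le C\lambda^n\,\mathbb E\big[|x-y|_1V(z)\big]\le C\lambda^n\,\mathbb E|T-T'|.$$
Sum over $n\ge0$, use $d_W(\pi_bP_a^n,\pi_a)\to0$, and take the infimum over couplings $(T,T')$. ∎

In particular, under the hypotheses of [1, Theorem 4], the map $a\mapsto H(\pi_a)$ is Lipschitz for every $d_W$-Lipschitz aggregator $H$.
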